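# Liouville theorems for $-\Delta_m u=f(u)|\nabla u|^q$ with arbitrary $f$, and reduction to radial solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu conjectured that $\Delta u+u^p|\nabla u|^q=0$ has a nonconstant positive solution in $\mathbb R^n$ only when it has a radial one. Wu, Yan and Zhu proved this, also for the $m$-Laplacian. We show that this principle depends neither on the power $u^p$ nor on flatness. For $q>0$ and every continuous $f\ge0$, a bounded nonconstant positive solution of $-\Delta_mu=f(u)|\nabla u|^q$ on a complete manifold with $\mathrm{Ric}\ge0$ yields a radial solution in $\mathbb R^n$ with the same supremum and infimum. For $q\ge m-1$ no such solution exists. Boundedness is automatic if $f$ is subcritical at infinity. For $q\ge m$, all positive solutions are constant, whatever $f$ is.

## 1. Introduction

Throughout, $M$ is a complete connected $n$-dimensional Riemannian manifold with $\mathrm{Ric}\ge0$. We assume that $1<m<n$, that $q\ge0$, and that $f:(0,\infty)\to[0,\infty)$ is continuous. A *solution* is a positive $C^1$ weak solution of
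$$-\Delta_m u=f(u)|\nabla u|^q,\qquad \Delta_mu=\operatorname{div}(|\nabla u|^{m-2}\nabla u).\tag{1}$$
For $m\ge n$ every positive $m$-superharmonic function on $M$ is constant, so nothing is lost by taking $m<n$. Put
$$p_c=m-1-q+\frac{(m-1)(m-q)^2}{(n-m)(m-1-q)}\quad(q<m-1),\qquad p_c=+\infty\quad(q\ge m-1).$$

### Known results

For $f(u)=u^p$ and $m=2$, Bidaut-Véron, García-Huidobro and Véron [BGV] showed that nonconstant radial solutions in $\mathbb R^n$ exist exactly when $p\ge p_c$. Liouville theorems in parts of the range $p<p_c$ were proved in [BGV, FPS, B, MW].

Lu [L] proved constancy for $q\ge 5/3$, for $q\le 1-1/\sqrt{n-1}$ with $p<p_c$, and in non-sharp regions in between. His theorem holds on manifolds with $\mathrm{Ric}\ge0$. He conjectured constancy in $\mathbb R^n$ for all $p<p_c$.

The best known result for powers is due to Wu, Yan and Zhu [WYZ1]: if $M=\mathbb R^n$, $q>0$ and $p<p_c$, all solutions are constant. For $q>m$ this relies on [B] and on work of Lu and Zhu. In [WYZ2] they classify the solutions in $\mathbb R^n$ when $p=p_c$.

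For other $f$, the results I know require special structure.

- Lu and Zhu treat a class of product nonlinearities for $q>m$; see the accounts in [WYZ1, SWZ].
- Dou, Shi, Wu and Zhu [DSWZ] treat certain $f$ on manifolds, for $m=2$.
- Sun, Wang and Zhang [SWZ] prove constancy for $f(u)=\lambda e^u$ and all $q>0$ on manifolds with $\mathrm{Ric}\ge0$.

### New results

The only growth condition we use is
$$t^{-p}f(t)\ \text{ is nonincreasing on }[T,\infty),\ \text{ for some real }p<p_c\text{ and some }T>0.\tag{S}$$

**Theorem 1.** *Let $f\ge0$ be any continuous function on $(0,\infty)$, and let $u$ be a solution of (1) on $M$.*

*(a) If $q\ge m$, then $u$ is constant.*

*(b) If $m-1\le q<m$ and $u$ is bounded, then $u$ is constant.*

*(c) If $0<q<m-1$ and $u$ is bounded and nonconstant, then (1) has a radial nonincreasing solution $U$ on $\mathbb R^n$ with $\max U=\sup u$ and $\inf U=\inf u$. Moreover,*
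$$|\nabla u(x)|\le|\nabla U(y)|\quad\text{whenever }u(x)=U(y).$$

*(d) If $q<m$ and (S) holds, then either $u$ is constant or $u\le C(n,m,p,q)\,T$.*

The function $U$ in (c) may be constant on a ball.

**Corollary 2 (sharp Liouville theorem).** *If $t^{-p}f(t)$ is nonincreasing on $(0,\infty)$ for some real $p<p_c$, then every solution on $M$ is constant.*

This contains Lu's main theorem and the theorem of [WYZ1]. It extends the latter from $\mathbb R^n$ to all $M$, and from powers to all subcritical $f$. The next corollary is Lu's conjecture for general nonlinearities.

**Corollary 3 (radial criterion).** *Let $q>0$. Equation (1) has a bounded nonconstant solution on some $M$ if and only if it has a bounded nonconstant radial solution on $\mathbb R^n$. Under (S), the word "bounded" may be deleted.*

The Liouville problem thus becomes a problem about an ordinary differential equation. As an application we reach the endpoint $p=p_c$.

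**Corollary 4 (endpoint).** *Let $0<q<m-1$ and $f>0$. Suppose that $tf(t)\le(p_c+1)\int_0^tf$ on $(0,b]$, where the integral may be infinite. If some $M$ carries a nonconstant solution with $\sup u=b$, then $f(t)=c\,t^{p_c}$ on $(0,b]$ for a constant $c>0$.*

For $m=2$, $q=0$ and $M=\mathbb R^n$, a stronger dichotomy of this kind is in [JS]. Our claims of novelty concern $q>0$.

I do not know whether boundedness can be dropped from (b) and (c) with no condition on $f$. In particular, for $f=e^u$ and $q<m$, Theorem 1 does not recover the result of [SWZ] on unbounded solutions.

### Method and credit

We compare $|\nabla u|$ with the gradient of a one-dimensional model at the same height. This idea goes back to Modica [Mo], Kröger [K] and Bakry–Qian [BQ]. The device of slightly raising the dimension of the model also comes from the eigenvalue literature.

Combining a weight $u^{-\beta}$ with a lower bound for superharmonic functions follows [SZ, L, WYZ1]. Integral estimates replace the maximum principle, as in [WZ], so that only Ricci curvature enters.

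Our auxiliary functions are defined by ordinary differential equations containing $f$. They are chosen so that $f$ is never differentiated.

## 2. Preliminaries

Set
$$\mu=m-q,\qquad \kappa=\frac{n-1}{m-1}>1,\qquad g=\frac f{m-1}.$$
For $\mu>1$ the critical exponent satisfies
$$p_c+1=\mu\cdot\frac{\kappa}{\kappa-1}\cdot\Big(1+\frac1{\kappa(\mu-1)}\Big).\tag{2}$$

Let $u$ be a solution in an open set $\Omega\subset M$, and let $\mathcal R=\{\nabla u\ne0\}$. Near each point of $\mathcal R$ the equation is uniformly elliptic with bounded right-hand side. Difference quotients therefore give $u\in W^{2,2}_{\rm loc}(\mathcal R)$.

Write $s=|\nabla u|$. On $\mathcal R$ let $\nu=\nabla u/s$, let $\Pi$ be the orthogonal projection onto $\nu^\perp$, and put
$$H=-\frac{\operatorname{div}\nu}{m-1},\qquad X=H\nu+\frac{\Pi\nabla\log s}{m-1}.$$
Equation (1) becomes
$$H=\partial_\nu\log s+g(u)s^{1-\mu}.\tag{3}$$

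Every smooth vector field $\nu$ satisfies
$$\operatorname{div}\big(\nabla_\nu\nu-(\operatorname{div}\nu)\nu\big)=\operatorname{tr}(\nabla\nu\circ\nabla\nu)-(\operatorname{div}\nu)^2+\mathrm{Ric}(\nu,\nu).$$
By approximation, this holds in distributions for continuous $W^{1,2}_{\rm loc}$ fields. For our field, $\nabla\nu=s^{-1}\Pi\nabla^2u$. Hence $\nabla_\nu\nu=\Pi\nabla\log s$, and
$$\operatorname{tr}(\nabla\nu\circ\nabla\nu)=s^{-2}|\Pi\,\nabla^2u\,\Pi|^2\ge\frac{(\operatorname{div}\nu)^2}{n-1}.$$
It follows that $\operatorname{div}X\in L^1_{\rm loc}(\mathcal R)$ and
$$\operatorname{div}X\ge\big(\kappa^{-1}-(m-1)\big)H^2.\tag{4}$$
The product rule applies when $X$ or $\nu$ is multiplied by a continuous $W^{1,2}_{\rm loc}$ function. All multipliers below are of this kind.

Given such a function $h>0$, define
$$e=H-h,\qquad V=X-h\nu,\qquad V^*=\Pi\nabla\log s+e\nu=\nabla\log s+\big(g(u)s^{1-\mu}-h\big)\nu .$$
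Then $|e|\le|V|$, and with $c_0=\min\{1,m-1\}$,
$$\langle V^*,V\rangle\ge c_0|V|^2.\tag{5}$$
From (4) we get $\operatorname{div}V\ge H^2/\kappa-(m-1)He-\partial_\nu h$. Therefore
$$\operatorname{div}V\ge \frac{h^2}{\kappa}-\partial_\nu h-C\big(h|V|+|V|^2\big).\tag{6}$$

**Lemma 5.** *(i) Let $\Theta\ge0$ be continuous on $\Omega$, with support in $\mathcal R$. Let $W$ be a vector field on $\mathcal R$ with locally integrable divergence such that*
$$\operatorname{div}W\ge c\,\Theta(h^2+|V|^2),\qquad |W|\le C\Theta(h+|V|).$$
*Then $\int\eta^2\Theta h^2\le C'\int\Theta|\nabla\eta|^2$ for every Lipschitz $\eta$ with compact support in $\Omega$, where $C'=C'(c,C)$.*

*(ii) Let $\lambda\ge0$ be locally bounded in a ball $B_R$, and let $K>0$. If $\int\eta^2\lambda^{K+2}\le A^2\int\lambda^K|\nabla\eta|^2$ for all such $\eta$, then*
$$\int_{B_{R/2}}\lambda^{K+2}\le C(K)\,(A/R)^{K+2}|B_R| .$$

*Proof.* For (i), extend $W$ by zero. Then use $\int\eta^2\operatorname{div}W=-2\int\eta\langle W,\nabla\eta\rangle$ and Young's inequality.

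For (ii), take $\eta=\xi^{(K+2)/2}$, where $\xi$ is a cutoff with $\xi=1$ on $B_{R/2}$ and $|\nabla\xi|\le4/R$. This gives $\int(\xi\lambda)^{K+2}\le C(A/R)^2\int(\xi\lambda)^K$. Apply Hölder's inequality. ∎

We will use the Bishop–Gromov bounds $|B_R|\le C(n)R^n$ and $|B_R|\le2^n|B_{R/2}|$.

**Lemma 6.** *Let $u\ge0$ be $C^1$ and $m$-superharmonic in $B(x,2R)$. For $0<r\le R$,*
$$\min_{\overline B(x,R)}u\ge c(n,m)\,(r/R)^{\kappa-1}\min_{\overline B(x,r)}u .$$

*Proof.* Let $\rho=\operatorname{dist}(x,\cdot)$. By Laplacian comparison,
$$\Delta_m\rho^{1-\kappa}=-(\kappa-1)^{m-1}\operatorname{div}(\rho^{1-n}\nabla\rho)\ge0$$
weakly away from $x$. On the annulus $r<\rho<3R/2$, compare $u$ with
$$r^{\kappa-1}\big(\rho^{1-\kappa}-(3R/2)^{1-\kappa}\big)\min_{\overline B(x,r)}u .\qquad∎$$

Applied to $u-\inf u$, the lemma shows that a nonconstant solution on $M$ does not attain its infimum.

## 3. An interior estimate: proof of (a) and (d)

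**Proposition 7.** *Assume one of the following.*

*(A) $q\ge m$, and $T>0$ is arbitrary.*

*(B) $q<m$, and (S) holds.*

*There is an exponent $\beta$, with $\beta=1$ in case (A) and $1<\beta<\kappa/(\kappa-1)$ in case (B), such that the following holds for all large $K$. If $u>T$ is a solution in a ball $B_R$, then*
$$\int_{B_{R/2}}\big(u^{-\beta}|\nabla u|\big)^{K+2}\le C\Big(\frac{T^{1-\beta}}R\Big)^{K+2}|B_R|.\tag{7}$$
*The exponent $\beta$ and the threshold for $K$ depend only on $n,m,q$, and on $p$ in case (B). The constant $C$ depends only on these and on $K$.*

*Proof.* **Step 1: parameters.** In case (A) put $a=\beta=1$ and $\gamma=0$.

In case (B) choose $a>\max\{1,\mu\}$, $\theta>1$ and $1<\beta<\kappa/(\kappa-1)$ such that
$$p+1<\mu\beta\theta,\qquad (a-1)(\theta-1)<1/\kappa .\tag{8}$$
If $\mu\le1$, take $\theta$ large and then $a$ close to $1$. If $\mu>1$, then (2) and $p<p_c$ allow us to satisfy the first inequality with $(\mu-1)(\theta-1)<1/\kappa$. We then take $a$ close to $\mu$. Put
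$$\gamma=\max\{(a-1)(\theta-1),\,1-1/\beta\}.$$
In both cases $a\ge 1$, $a>\mu$ and $\gamma<1/\kappa$.

**Step 2: a family of curves.** A dot denotes $t\,\partial_t$. For $\lambda>0$, let $\psi(t,\lambda)$ solve, for $t\ge T$,
$$\frac{\dot\psi}{\psi}=Y-Z,\qquad Y=\beta\Big(\frac{\lambda t^\beta}{\psi}\Big)^a,\qquad Z=t\,g(t)\,\psi^{-\mu}.\tag{9}$$
At $t=T$ we require $Y=\beta$ in case (A), and $Y=\beta+Z/\theta$ in case (B). The latter condition reads
$$\lambda=\psi\, T^{-\beta}\big(1+Z/(\beta\theta)\big)^{1/a}.$$
The logarithmic derivative of the right side with respect to $\psi$ lies in $[1-\mu/a,1]$. So in both cases $\psi(T,\cdot)$ is a smooth increasing bijection of $(0,\infty)$.

Differentiating $Y$ gives
$$\dot Y=aY(\beta-Y+Z).\tag{10}$$
Since $Z\ge0$, the inequality $Y\ge\beta$ persists. Equivalently, $\psi\le\lambda t^\beta$. Since $a>\mu$, we have $Y>Z$ when $\psi$ is small, uniformly on bounded $t$-intervals. Hence $\psi$ exists and is positive for all $t\ge T$.

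The function $\psi$ is $C^1$ in $(t,\lambda)$, and $\zeta=\lambda\psi_\lambda/\psi$ solves
$$\dot\zeta=aY(1-\zeta)+\mu Z\zeta .\tag{11}$$
In particular $\zeta>0$.

Clearly $\psi\to0$ as $\lambda\to0$. Also $\psi\to\infty$ as $\lambda\to\infty$. Indeed, fix $N$ and $t_1$. For large $\lambda$ we have $\psi(T,\lambda)>N$, and $Y>Z$ whenever $\psi=N$ and $t\le t_1$. So $\psi\ge N$ on $[T,t_1]$.

Thus $\sigma=\psi(t,\lambda)$ defines a $C^1$ function $\lambda=\Lambda(t,\sigma)$ on $(T,\infty)\times(0,\infty)$, increasing in $\sigma$.

**Step 3: two bounds.** We claim that
$$(a-1)(Z-Y+\beta)+\beta-1\le\gamma Y,\qquad \zeta\le C.\tag{12}$$
In case (A) the first inequality is trivial. The second follows from (11), because $\mu\le0$ and $\zeta(T)=1$ give $\zeta\le1$.

Consider case (B). By (S), the upper right Dini derivative of $Z$ with respect to $\log t$ is at most
$$Z\big(p+1+\mu(Z-Y)\big).$$
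At a point where $Z=\theta(Y-\beta)>0$, equation (10) gives $\theta\dot Y=a(\theta-1)YZ$. The Dini derivative of $Z-\theta Y$ there is therefore at most
$$Z\big[p+1-\mu\beta\theta-(a-\mu)(\theta-1)Y\big]<0 .$$
If $Z$ vanishes at some time, it vanishes at all later times. Hence
$$Z\le\theta(Y-\beta)\qquad\text{for all }t\ge T.$$
The left side of the first inequality in (12) is then at most $\gamma(Y-\beta)+\gamma\beta=\gamma Y$.

To bound $\zeta$, introduce the time $\tau$ by $d\tau=Y\,dt/t$, and put $Q=Z/Y\in[0,\theta]$. Then
$$\zeta_\tau=a+(\mu Q-a)\zeta,\qquad (\log Y)_\tau\ge a(Q-1).$$
As long as $Q>0$, condition (S) also gives, in the integrated sense,
$$(\log Q)_\tau\le\frac{p+1-a\beta}{Y}-(a-\mu)(Q-1).$$
Let $\varepsilon=(a-\mu)/(2\mu)$, and fix $Y_1>\beta$ with $|p+1-a\beta|\le(a-\mu)\varepsilon Y_1$. We show that, for all $\tau_1<\tau_2$,
$$\int_{\tau_1}^{\tau_2}(Q-1-\varepsilon)\,d\tau\le C_1:=\frac{\log(Y_1/\beta)}a+\frac{\log\theta}{a-\mu}.\tag{13}$$

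After discarding a final interval on which $Q<1$, we may assume $Q(\tau_2)\ge1$. Then $Q>0$ on $[\tau_1,\tau_2]$. Let $\tau_*$ be the last time in this interval at which $Y\le Y_1$, and put $\tau_*=\tau_1$ if there is none.

- On $[\tau_1,\tau_*]$, the inequality for $\log Y$ bounds the integral by $a^{-1}\log(Y_1/\beta)$.
- On $(\tau_*,\tau_2)$ we have $(\log Q)_\tau\le-(a-\mu)(Q-1-\varepsilon)$. This bounds the integral by $(a-\mu)^{-1}\log\theta$.

This proves (13). Consequently
$$\int_{\tau_1}^{\tau_2}(\mu Q-a)\,d\tau\le\mu C_1-\tfrac12(a-\mu)(\tau_2-\tau_1).$$
Initially $\zeta\le a/(a-\mu)$. Variation of constants gives $\zeta\le3ae^{\mu C_1}/(a-\mu)$, which completes the proof of (12).

**Step 4: the divergence inequality.** On $\mathcal R$ put $\lambda=\Lambda(u,s)$, and put $\lambda=0$ elsewhere. Evaluate $Y,Z,\zeta$ at $(u,\lambda)$. Choose
$$h=\frac suY=\lambda^ah_1,\qquad h_1=\beta s^{1-a}u^{a\beta-1}.$$
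Since $Y\ge\beta$ and $a\ge1$,
$$u^{-\beta}s\le\lambda,\qquad h\ge T^{\beta-1}\lambda.\tag{14}$$

Differentiating $s=\psi(u,\lambda)$ and using (9) gives
$$\zeta\,\nabla\log\lambda=V^*.\tag{15}$$
By (3), $\partial_\nu\log s=e+(Y-Z)s/u$. Together with (12), this gives
$$\partial_\nu\log h_1=(1-a)e+\frac su\big[(a-1)(Z-Y+\beta)+\beta-1\big]\le(1-a)e+\gamma h.\tag{16}$$

For $\delta>0$ and $K\ge2$, define
$$\Psi(\lambda)=(\lambda-\delta)_+^K,\qquad \Phi(\lambda)=\Psi(\lambda)+a\int_0^\lambda\frac{\Psi(\sigma)}\sigma\,d\sigma,\qquad W=\Phi X-\Psi h\nu .$$
The supports of $\Phi(\lambda)$ and $\Psi(\lambda)$ lie in the relatively closed set $\{s\ge\psi(u,\delta)\}\subset\mathcal R$. Since $\lambda\Psi'\ge K\Psi$, we have
$$\Psi\le\Phi\le(1+a/K)\Psi,\qquad \lambda\Phi'\ge K\Psi .$$

The definition of $\Phi$ gives $\partial_\nu(\Psi h)=h\,\partial_\nu\Phi+\Psi h\,\partial_\nu\log h_1$. Therefore
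$$\operatorname{div}W=\Phi\operatorname{div}X+\langle\nabla\Phi,V\rangle+(m-1)\Psi hH-\Psi h\,\partial_\nu\log h_1 .$$
By (5), (15) and the bound on $\zeta$, the second term is at least $cK\Psi|V|^2$. Now insert (4), (16) and $H=h+e$. We obtain
$$\operatorname{div}W\ge\Psi\Big[\Big(\frac1\kappa-\gamma-\frac CK\Big)h^2-Ch|V|+(cK-C)|V|^2\Big],$$
with $c$ and $C$ independent of $K$ and $\delta$.

For large $K$ the right side is at least $c'\Psi(h^2+|V|^2)$. Also $|W|\le C\Psi(h+|V|)$. Apply Lemma 5(i), use (14), and let $\delta\to0$. The result is
$$\int\eta^2\lambda^{K+2}\le CT^{2-2\beta}\int\lambda^K|\nabla\eta|^2 .$$
Lemma 5(ii) and (14) give (7). ∎

**Proof of Theorem 1(a).** On each ball $B_R$, apply (7) with $0<T<\inf_{B_R}u$ and a fixed large $K>n$. Since $\beta=1$,
$$\int_{B_{R/2}}|\nabla\log u|^{K+2}\le CR^{n-K-2}.$$
Let $R\to\infty$. ∎

In case (B) we obtain a Harnack inequality whose constant does not depend on $f$.

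**Proposition 8.** *Let $q<m$ and assume (S). Every solution in $B(x,2R)$ satisfies*
$$u(x)\le C(n,m,p,q)\max\Big\{T,\ \min_{\overline B(x,R)}u\Big\}.$$

*Proof.* Condition (S) persists when $T$ is increased. So we may assume $\min_{\overline B(x,R)}u\le T<u(x)$. After decreasing $R$, we may also assume $R=\operatorname{dist}(x,\{u\le T\})$.

We use Morrey's inequality, which follows from volume comparison and the Poincaré inequality on $M$ (see [HK, Theorem 5.1]). If $\ell>n$ and $\operatorname{dist}(x,y)\le\varepsilon R$ with $\varepsilon\le1/20$, then
$$|v(y)-v(x)|\le C(n,\ell)\,\varepsilon^{1-n/\ell}R\,\Big(\frac1{|B(x,R/2)|}\int_{B(x,R/2)}|\nabla v|^\ell\Big)^{1/\ell}.$$
Take $v=(u/T)^{1-\beta}$ and $\ell=K+2$. By (7), $|v(y)-v(x)|\le C\varepsilon^{1-n/\ell}$.

By Lemma 6, some $y\in\overline B(x,\varepsilon R)$ satisfies $u(y)\le C\varepsilon^{1-\kappa}T$. Hence
$$v(x)\ge c\,\varepsilon^{(\kappa-1)(\beta-1)}-C\varepsilon^{1-n/\ell}.$$
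Since $(\kappa-1)(\beta-1)<1$, we can fix $\ell$ so large that the second exponent exceeds the first. Then fix $\varepsilon$ small. We get $v(x)\ge c'>0$, that is, $u(x)\le CT$. ∎

**Proof of Theorem 1(d).** If $u>T$ on $M$, let $R\to\infty$ in (7) with $K>n$. Then $u$ is constant. Otherwise, apply Proposition 8 at each point with $R$ large. ∎

## 4. Bounded solutions: proof of (b) and (c)

In this section $0<\mu\le m$, and $u$ is a solution on $M$ with $b=\sup u<\infty$. We impose no growth condition on $f$, either at zero or at infinity. Put
$$\omega(t)=\Big(\mu\int_t^bg\Big)^{1/\mu},\qquad 0<t\le b .$$

### A first gradient bound

**Lemma 9.** *We have $s\le\omega(u)$ on $M$.*

*Proof.* Take $h=s/u$. For $\delta>0$ put
$$w=\Big(h^\mu-\mu\int_u^bg(t)t^{-\mu}\,dt-\delta\Big)_+ .$$
Then $w\le h^\mu$, and $w$ has support in $\mathcal R$. Where $w>0$ we have $\nabla w=\mu h^\mu V^*$.

By (3), $\partial_\nu h=h(\partial_\nu\log s-h)\le he$. So (5) and (6) give, for large $K$,
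$$\operatorname{div}(w^KV)\ge w^K\Big(\frac{h^2}{2\kappa}+(c_0\mu K-C)|V|^2\Big)\ge c\,w^K(h^2+|V|^2).$$
Apply Lemma 5 with $\Theta=w^K$, $\lambda=w^{1/\mu}\le h$, and exponent $\mu K>n$. Letting $R\to\infty$ gives $w\equiv0$.

Finally let $\delta\to0$, and use $t^{-\mu}\le u^{-\mu}$ in the integral. ∎

### Radial barriers

Fix $D>\kappa$. For $(r_0,\sigma)\in(0,\infty)^2$, consider the system
$$r'=-\frac1\psi,\qquad \psi'=\frac Dr-g(t)\psi^{1-\mu},\qquad r(b)=r_0,\quad\psi(b)=\sigma.\tag{17}$$
Let $(t_*,b]\subset(0,b]$ be the maximal interval on which a solution with $r,\psi>0$ exists. The solution is unique and depends continuously on the data. For $D=\kappa$, the system describes the radius and the slope, at height $t$, of a radial solution of (1).

Put $J=r^D\psi$. Then
$$J'=-r^Dg\,\psi^{1-\mu},\qquad (J^\mu)'=-\mu r^{D\mu}g,\qquad (r^{1-D})'=\frac{D-1}J.\tag{18}$$
So $r$ and $J$ are nonincreasing in $t$. If $r$ is bounded, then $J$ is bounded as long as $t$ stays away from $0$. Hence exactly one of the following holds:

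- $t_*=0$ and $r$ is bounded. We then call $(r_0,\sigma)$ *admissible*.
- $r(t)\to\infty$ as $t\downarrow t_*$.

For $t<t_1$, the last equation in (18) and the monotonicity of $J$ give
$$\Big(\frac{r(t_1)}{r(t)}\Big)^{D-1}\ge1-\frac{(D-1)(t_1-t)}{r(t_1)\psi(t_1)}.\tag{19}$$
It follows that
$$(r_0,\sigma)\text{ is admissible}\iff r(t)\psi(t)>(D-1)t\ \text{ for some }t.\tag{20}$$
Indeed, (19) proves "$\Leftarrow$". For "$\Rightarrow$", use $r\psi\ge J(b)(\sup r)^{1-D}$ and take $t$ small.

The next lemma says that an approximate barrier bound is automatically exact.

**Lemma 10.** *There is $\delta_0=\delta_0(n,m,q,D)\in(0,1)$ with the following property. If $(r_0,\sigma)$ is admissible and $s\le(1+\delta_0)\psi(u)$ on $M$, then $s\le\psi(u)$ on $M$.*

*Proof.* Write $\psi=\psi(u)$. Take
$$h=\frac D{r(u)},\qquad w=\frac{(s^\mu-\psi^\mu)_+}\mu .$$
Then $\inf h>0$, and $w$ has support in $\mathcal R$.

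We have $\partial_\nu h=(s/\psi)h^2/D\le(1+\delta_0)h^2/D$. Since $D>\kappa$, (6) gives
$$\operatorname{div}V\ge c_1h^2-C|V|^2$$
for all small $\delta_0$, with $c_1>0$ and $C$ independent of $\delta_0$.

Where $w>0$, equation (17) gives
$$\nabla w=s^\mu\Big[V^*+\big(1-(\psi/s)^{\mu-1}\big)h\nu\Big].$$
On this set put $z=w/s^\mu$. Then $0<z\le\delta_0$ and $|1-(\psi/s)^{\mu-1}|\le Cz$. By (5) and Young's inequality,
$$\langle\nabla w,V\rangle\ge s^\mu\Big(\frac{c_0}2|V|^2-Cz^2h^2\Big)\ge w\Big(\frac{c_0}{2\delta_0}|V|^2-C\delta_0h^2\Big).$$
Thus $\operatorname{div}(wV)\ge c\,w(h^2+|V|^2)$ if $\delta_0$ is small.

Let $I(R)=\int_{B_R}w$. Lemma 5(i) and $\inf h>0$ give
$$I(R)\le CR^{-2}I(2R).$$
On the other hand, testing (1) with $(b-u)\eta^m$ gives $\int\eta^ms^m\le Cb^m\int|\nabla\eta|^m$. Since $w\le C(1+s^m)$, we obtain $I(R)\le CR^n$ for $R\ge1$.

Iterating $n$ times gives $I(R)\le CR^{-n}$. As $I$ is nondecreasing, $w\equiv0$. ∎

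Let $\mathcal A$ be the set of admissible data. Let $\mathcal G\subset\mathcal A$ consist of those for which $s\le\psi(u)$ on $M$.

**Lemma 11.** *The set $\mathcal G$ is open in $(0,\infty)^2$ and relatively closed in $\mathcal A$. It contains every $(r_0,\sigma)$ for which $r_0\sigma$ is sufficiently large.*

*Proof.* Relative closedness follows from continuous dependence. By (19) and (20), $\mathcal A$ is open and $\sup r$ is locally bounded on $\mathcal A$. Hence $\sup_t 1/(r\psi)$ is also locally bounded on $\mathcal A$.

For two nearby admissible solutions, $z=\log(\psi_1/\psi_2)$ satisfies
$$z'=\frac D{r_1\psi_1}-\frac D{r_2\psi_2}+g\,(\psi_2^{-\mu}-\psi_1^{-\mu}).$$
The product of the last term with $z$ is nonnegative. Therefore $|z|'\ge-C$, and $|z(t)|\le|z(t_1)|+Ct_1$ for $t\le t_1$.

Take $t_1$ small and use continuous dependence on $[t_1,b]$. This shows that $\log\psi$ depends continuously on admissible data, uniformly on $(0,b]$. Lemma 10 now implies that $\mathcal G$ is open.

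If $r_0\sigma$ is large, the data are admissible by (20). By (19) with $t_1=b$, we also have $(r/r_0)^D\le1+\delta_0$. By (18), $J\ge r_0^D\omega$. Hence $\omega\le(1+\delta_0)\psi$, and Lemmas 9 and 10 give $(r_0,\sigma)\in\mathcal G$. ∎

### Proof of Theorem 1(b)

Here $0<\mu\le1$. Consider the connected set of triples $(t_1,r_1,\sigma_1)$ of positive numbers with
$$t_1\le b,\qquad r_1\sigma_1>(D-1)t_1 .$$
Solve the differential equations in (17) with $r(t_1)=r_1$ and $\psi(t_1)=\sigma_1$.

This solution extends forward to $t=b$. Indeed, for $t\ge t_1$,
$$0\ge(\log J)'=-g\psi^{-\mu}\ge-C(1+1/\psi)=-C(1-r').$$
Since $0<r\le r_1$, the function $J$ stays between positive constants. By (18), so does $r$.

By (20), the resulting data $(r(b),\psi(b))$ form a connected subset of $\mathcal A$. This subset meets $\mathcal G$, as one sees by taking $t_1=b$ and $r_1\sigma_1$ large. By Lemma 11 it lies in $\mathcal G$.

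Given $x\in M$, take $t_1=u(x)$, any $\sigma_1>0$, and $r_1$ large. We obtain $|\nabla u(x)|\le\sigma_1$. Hence $\nabla u\equiv0$. ∎

### Proof of Theorem 1(c)

Here $\mu>1$. By the remark after Lemma 6, we may replace $u$ by $u-\inf u$ and $f$ by $f(\cdot+\inf u)$. So assume $\inf u=0$. For $0<t<b$ put
$$S(t)=\sup\{|\nabla u(x)|:u(x)=t\}\le\omega(t).$$
The set $\{S>0\}$ is dense in $(0,b)$. Otherwise some nonempty level set of $u$ would be both open and closed.

We need two more estimates for (17). By (18), $J^\mu\le J(b)^\mu+r^{D\mu}\omega^\mu$. Since $\mu>1$,
$$\psi\le\sigma(r_0/r)^D+\omega .\tag{21}$$
Multiplying by $-r'=1/\psi$ and integrating over $[t,b]$ gives
$$b-t\le\frac{r_0\sigma}{D-1}+\omega(t)\,r(t).\tag{22}$$

Fix $t_0$ with $S(t_0)>0$, and fix $L>\kappa t_0/S(t_0)$. Let $\kappa<D\le\kappa+1$ and $\delta>0$. The set
$$\mathcal P=\{(r_0,\sigma)\in(0,\infty)^2:\ r_0\ge L\ \text{ or }\ r_0\sigma\le\delta\}$$
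is connected, and it meets $\mathcal G$ by Lemma 11.

**Step 1: $\mathcal P$ is not contained in $\mathcal G$.** Suppose it is. Fix $t\in(0,b)$ with $(D-1)(b-t)<\delta$.

If $r_0\sigma=\delta$, then (19) gives $r(t)\le Cr_0$, with $C$ independent of $r_0$. If $r_0\sigma$ is small, then (22) gives $\omega(t)r(t)\ge(b-t)/2$. So for every small $\varepsilon>0$ and all sufficiently small $r_0$, there is $\sigma$ with
$$r_0\sigma\le\delta,\qquad r(t)=\varepsilon .$$

By (18), $(J^{\mu-1})'=(\mu-1)\,g\,r^{D(\mu-1)}r'$. Integrate over $[t,b]$, where $g$ is bounded and $r\le\varepsilon$. Since $J(b)\le\delta r_0^{D-1}$, we get
$$S(t)^{\mu-1}\le\psi(t)^{\mu-1}\le\big(\delta r_0^{D-1}\varepsilon^{-D}\big)^{\mu-1}+C\varepsilon .$$
Let $r_0\to0$ and then $\varepsilon\to0$. We find $S(t)=0$ for all $t$ near $b$, which contradicts the density of $\{S>0\}$.

**Step 2: a barrier that reaches infinity.** Since $\mathcal P$ is connected and $\mathcal G$ is open, $\mathcal P$ contains a point $(r_0,\sigma)$ of $\overline{\mathcal G}\setminus\mathcal G$. By Lemma 11 this point is not admissible. So $r\psi\le(D-1)t$ by (20), and $r(t)\to\infty$ as $t\downarrow t_*$.

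Continuous dependence gives $s\le\psi(u)$ on the nonempty open set $\{u>t_*\}$. On this set $|\nabla(r\circ u)|\le1$. Hence $u$ cannot descend to the value $t_*$ along a curve of finite length. Therefore $u>t_*$ on $M$, and $t_*=0$.

Moreover,
$$r_0\le r(t_0)\le\frac{(D-1)t_0}{S(t_0)}<L .$$
By the definition of $\mathcal P$, this forces $r_0\sigma\le\delta$. We have found a solution of (17) on $(0,b]$ with
$$S\le\psi,\qquad r\psi\le(D-1)t,\qquad r_0\sigma\le\delta.\tag{23}$$

**Step 3: passage to the limit.** Take solutions $(r_j,\psi_j)$ satisfying (23), with $D_j\downarrow\kappa$ and $\delta_j\downarrow0$. Let $t_1<t_2$ be points of $\{S>0\}$. For large $j$, the following bounds hold on $[t_1,t_2]$:

- $r_j\le r_j(t_1)\le\kappa t_1/S(t_1)$, by (23).
- $r_j\ge r_j(t_2)\ge c>0$, by (22).
- $\psi_j\le\kappa b/r_j\le C$, by (23).
- $\psi_j\ge(r_j(t_2)/r_j)^{D_j}S(t_2)\ge c>0$, by the monotonicity of $J$.

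Such intervals exhaust $(0,b)$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on $(0,b)$. The limit $(r,\psi)$ is a positive solution of the differential equations in (17) with $D=\kappa$.

By (21), $\psi_j\le\delta_j/r_j+\omega$. Thus
$$S\le\psi\le\omega,\qquad r\psi\le(\kappa-1)t.\tag{24}$$
As $t\uparrow b$, we have $\psi\to0$ and $r\to r_*$ for some $r_*\ge0$. As $t\downarrow0$, we have $r\to\infty$, because $(\log r)'\le-1/((\kappa-1)t)$.

Let $\phi:(r_*,\infty)\to(0,b)$ be the inverse function of $r$. Then $\phi'=-\psi(\phi)$, and
$$\phi''+\frac\kappa r\phi'+g(\phi)|\phi'|^{2-\mu}=0,\qquad\phi(r_*+)=b,\quad\phi'(r_*+)=0 .\tag{25}$$
This is the radial form of (1).

Put $U(y)=\phi(|y|)$ for $|y|>r_*$, and $U(y)=b$ otherwise. Then $U\in C^1(\mathbb R^n)$, and its flux $|\nabla U|^{m-2}\nabla U$ is continuous and vanishes on $\{|y|\le r_*\}$. Since $q>0$, the right side of (1) also vanishes there. So $U$ is a weak solution on $\mathbb R^n$. The gradient comparison is the first inequality in (24); at the level $b$ both gradients vanish. ∎

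## 5. Proofs of the corollaries

**Proof of Corollary 2.** For $q\ge m$, use Theorem 1(a). For $q<m$, condition (S) holds for every $T>0$. By Theorem 1(d), a nonconstant solution would satisfy $u\le CT$ for all $T>0$. This contradicts $u>0$. ∎

The condition $p<p_c$ is sharp. For $q<m-1$, the function
$$\big(1+|y|^{\mu/(\mu-1)}\big)^{-(\kappa-1)(\mu-1)/\mu}$$
solves (1) on $\mathbb R^n$ with $f(t)=c\,t^{p_c}$, for a suitable $c>0$; compare [BGV, WYZ2].

**Proof of Corollary 3.** One direction is trivial, since $\mathbb R^n$ is an allowed manifold. The other is Theorem 1(a)–(c). Under (S), every solution is bounded by (a) and (d). ∎

**Proof of Corollary 4.** Let $\phi$ be the profile of the radial solution constructed above, with $\inf u$ added back. For $r>r_*$ write $v=-\phi'>0$. By (24), $rv\le(\kappa-1)\phi$.

Put $N=\kappa(\mu-1)+1$. Equation (25) gives
$$(r^{N-1}v^{\mu-1})'=(\mu-1)r^{N-1}g(\phi).$$
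If $\inf\phi>0$, then $g(\phi)\ge c>0$, and this forces $v\to\infty$. Hence $\phi(\infty)=0$.

Let $G$ be a primitive of $g$, and put $\mathcal E=v^\mu+\mu G(\phi)$. By (25), $\mathcal E'=-\mu\kappa v^\mu/r$, which is integrable at infinity. So $G(0+)$ is finite, and we normalize $G(0+)=0$. Then
$$\mathcal E(r)=\mu\kappa\int_r^\infty\frac{v(\rho)^\mu}\rho\,d\rho\le C\Big(\frac{\phi(r)}r\Big)^\mu.\tag{26}$$

Consider the Pohozaev function
$$E=r^N\mathcal E-(\kappa-1)r^{N-1}\phi\,v^{\mu-1}.$$
It satisfies $E(r_*+)\ge0$. Using (2) and the hypothesis on $f$,
$$E'=(\kappa-1)(\mu-1)\,r^{N-1}\big[(p_c+1)G(\phi)-\phi\,g(\phi)\big]\ge0 .$$
So $E\ge0$. With $\beta_*=\kappa/(\kappa-1)$, we also have
$$\big(\log(\phi^{-\mu\beta_*}\mathcal E)\big)'=\frac{\mu\beta_*\,v\,E}{r^N\phi\,\mathcal E}\ge0 .$$

Hence $\mathcal E\ge c\,\phi^{\mu\beta_*}$ for large $r$. Combined with (26), this gives $\phi\le Cr^{1-\kappa}$. Using (26) again,
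$$E\le r^N\mathcal E\le Cr^{N-\kappa\mu}=Cr^{1-\kappa}\to0 .$$
Since $E$ is nonnegative and nondecreasing, $E\equiv0$. Thus $tG'(t)=(p_c+1)G(t)$ on $(0,b)$, and $f(t)=c\,t^{p_c}$ on $(0,b]$. ∎
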